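\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Traces and imitation games]
{Traces and imitation games: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Lupini et al.\ that
describes the perfect quantum commuting, quantum spatial, quantum and local
strategies of an imitation game through traces on its C*-algebra. The proof rests
on one orthogonality relation, read off directly from the rules of the game, which
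places a player's measurements in the centraliser of the shared state. A single
construction then covers both the commuting and the spatial model. As a by-product,
we describe the perfect quantum approximate strategies of every imitation game
in terms of amenable traces.
\end{abstract}

\maketitle

\section{Introduction}

The correlations available to two separated parties depend on the mathematical
model of their shared system: classical randomness, a tensor product of Hilbert
spaces, or a pair of commuting operator algebras. In general, such a correlation is
specified by two algebras and a joint state. For the perfect strategies of many
games, one algebra and a trace suffice. This was shown for linear system games in
\cite{cls}, following the work on binary constraint systems in \cite{cm}, and for
synchronous games in \cite{psstw,hmps,kps}. Some hypothesis on the game is needed,
as the examples in \cite{lalonde,man26} demonstrate.

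Lupini, Man\v{c}inska, Paulsen, Roberson, Scarpa, Severini, Todorov and Winter
\cite{lmp} identified a hypothesis that covers all of these classes. They called
the resulting games \emph{imitation games} and attached a C*-algebra $C^*(\cl G)$
to each such game $\cl G$. Their main result states that the perfect quantum
commuting strategies of $\cl G$ are the correlations induced by tracial states on
$C^*(\cl G)$ \cite[Theorem 5.1]{lmp}. It is completed by the corresponding
statements for spatial and local strategies \cite[Theorems 5.3 and 5.6]{lmp}.
Their argument, which is reused in \cite{lyz}, first constructs two families of
projections as infima in the players' von Neumann algebras. It then identifies the
cyclic subspaces of these algebras, obtains the trace property by moving words
across the state vector letter by letter, and derives the relations of $C^*(\cl G)$
from the faithfulness of the trace. The spatial case requires a further analysis of
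the Schmidt decomposition.

In this paper we prove the three theorems by a more direct route. Let $P_{x,a}$ be
Alice's projections and $\xi$ the shared vector in a perfect strategy. If an
operator $T$ commutes with Bob's measurements, then inserting one of these
measurements gives
$$\langle P_{x,a}\xi, TP_{x,a'}\xi\rangle = 0, \qquad a\neq a'.$$
This already implies that the state is tracial on Alice's algebra, before anything
has been constructed. The same relation with the players exchanged splits a cyclic
subspace into orthogonal summands, whose projections supply the remaining
generators of $C^*(\cl G)$. Since $T$ need not belong to Alice's algebra, the
spatial case follows by letting $T$ range over all operators on her tensor factor.
No infima of projections, manipulation of words or faithfulness argument is needed.

Several ingredients have precedents. For perfectly correlated measurements in
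finite dimensions, the displayed relation appears in Man\v{c}inska's work
\cite[Section 3]{man14}, inspired by \cite{cmnsw}, as the vanishing of the
off-diagonal blocks of the reduced density matrix. Commutation with the density of
the state, in Haagerup's $L^p$-spaces, is used in \cite{ms} for almost synchronous
correlations and by Culf \cite[Theorem 5.1]{culf} for projection games; see also
\cite[Section 2]{dm}. These arguments start from measurements of the two players
that match on the state, whereas we obtain the relation without any matching.
The passage to a cyclic subspace is used in \cite{cls,lmp}. The decomposition along
Schmidt coefficients, and the reduction to finitely many summands, follow
\cite{cm,kps,lmp}.

Section \ref{s_prel} contains the definitions, and Section \ref{s_main} the
complete proof of the three theorems. Section \ref{s_qa}, which is not needed for
that proof, applies the same relation to quantum approximate strategies. These were
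described by amenable traces for synchronous games in \cite{kps} and for mirror
games in \cite[Theorem 6.4]{lmp}. We obtain such a description for all imitation
games, as asked for by Liang, Yu and Zhi \cite{lyz}.

\section{Preliminaries}\label{s_prel}

Throughout, $X$, $Y$, $A$ and $B$ are non-empty finite sets, and inner products are
linear in the second variable. We write $\cl B'$ for the commutant of a set $\cl B$
of operators, and $\tr_d$ for the normalised trace on $M_d$. A \emph{PVM} is a
finite family of projections with sum $1$.

A \emph{commuting model} consists of a Hilbert space $\cl H$, a unit vector
$\xi\in\cl H$, and PVMs $(P_{x,a})_{a\in A}$, $x\in X$, and $(Q_{y,b})_{b\in B}$,
$y\in Y$, on $\cl H$, such that each $P_{x,a}$ commutes with each $Q_{y,b}$.
It defines the correlation
$$p(a,b|x,y) = \langle\xi, P_{x,a}Q_{y,b}\xi\rangle,$$
and $\cl C_{\rm qc}$ is the set of correlations so obtained. The subset
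$\cl C_{\rm qs}$ arises from the models in which $\cl H=\cl H_A\otimes\cl H_B$, with
the $P_{x,a}$ acting on the first factor and the $Q_{y,b}$ on the second. Requiring
both factors to be finite dimensional gives the convex set $\cl C_{\rm q}$, whose
closure is $\cl C_{\rm qa}$. The set $\cl C_{\rm qm}$ is the convex hull of the
correlations for which $\cl H_A=\cl H_B=\bb C^d$ and $\xi$ is the vector
$\eta_d=d^{-1/2}\sum_{i=1}^d e_i\otimes e_i$, for some $d$. Finally,
$\cl C_{\rm loc}$ is the convex hull of the \emph{deterministic} correlations
$\delta_{a,f(x)}\delta_{b,g(y)}$, where $f:X\to A$ and $g:Y\to B$.

A \emph{game} is a tuple $\cl G=(X,Y,A,B,\lambda)$ with
$\lambda:X\times Y\times A\times B\to\{0,1\}$. A correlation $p$ is a
\emph{perfect strategy} for $\cl G$ if $p(a,b|x,y)=0$ whenever
$\lambda(x,y,a,b)=0$. The perfect strategies in a class $\cl C_{\rm t}$ form the set
$\cl C_{\rm t}(\cl G)$. The following notions are from \cite[Section 4]{lmp}.

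\begin{definition}\label{d_im}
The game $\cl G$ is an \emph{imitation game} if
\begin{itemize}
\item[(a)] given $x\in X$ and distinct $a,a'\in A$, some $y\in Y$ satisfies
$$\lambda(x,y,a,b)\lambda(x,y,a',b)=0 \ \mbox{ for all } b\in B;$$
\item[(b)] given $y\in Y$ and distinct $b,b'\in B$, some $x\in X$ satisfies
$$\lambda(x,y,a,b)\lambda(x,y,a,b')=0 \ \mbox{ for all } a\in A.$$
\end{itemize}
Its \emph{game C*-algebra} $C^*(\cl G)$ is the universal unital C*-algebra generated
by PVMs $(p_{x,a})_{a\in A}$, $x\in X$, and $(q_{y,b})_{b\in B}$, $y\in Y$, such that
$p_{x,a}q_{y,b}=0$ whenever $\lambda(x,y,a,b)=0$.
\end{definition}

The algebra $C^*(\cl G)$ may be zero; the existence of a state on it includes the
assertion that it is not. For a tracial state $\tau$ on $C^*(\cl G)$, we put
$$p^{\tau}(a,b|x,y)=\tau(p_{x,a}q_{y,b}).$$
Note that $p^\tau$ vanishes wherever $\lambda$ does.

In the spatial case we use a known fact about convexity \cite{cw}, whose proof we
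include.

\begin{lemma}\label{l_conv}
If $v=\sum_n t_nv_n$ in $\bb R^m$, where $t_n>0$ and $\sum_n t_n=1$, then $v$ is a
convex combination of finitely many of the vectors $v_n$.
\end{lemma}

\begin{proof}
We may assume that $v=0$ and that the $v_n$ span $\bb R^m$. If $0$ is not in their
convex hull, there is a non-zero linear functional $f$ with $f(v_n)\geq 0$ for all
$n$. But $\sum_n t_nf(v_n)=0$, so $f$ vanishes on every $v_n$, a contradiction.
\end{proof}

\section{Perfect strategies and traces}\label{s_main}

Let $\cl G$ be an imitation game. In Lemma \ref{l_key} and Proposition \ref{p_rep},
we fix a commuting model of a correlation $p\in\cl C_{\rm qc}(\cl G)$ and write
$\omega(T)=\langle\xi,T\xi\rangle$. We also fix a unital *-algebra $\cl B$ of
operators on $\cl H$ that contains every $Q_{y,b}$ and commutes with every
$P_{x,a}$; the algebra generated by the $Q_{y,b}$ is one choice. Since
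$\|P_{x,a}Q_{y,b}\xi\|^2=p(a,b|x,y)$,
\begin{equation}\label{eq_zero}
\lambda(x,y,a,b)=0 \ \Longrightarrow \ P_{x,a}Q_{y,b}\xi=0.
\end{equation}

\begin{lemma}\label{l_key}
Let $T\in\cl B'$ and $S\in\cl B$. Then
\begin{itemize}
\item[(i)] $\omega(P_{x,a}TP_{x,a'})=0$ whenever $a\neq a'$;
\item[(ii)] $\omega(Q_{y,b}SQ_{y,b'})=0$ whenever $b\neq b'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $y$ as in Definition \ref{d_im} (a). Since
$T=\sum_b Q_{y,b}TQ_{y,b}$,
$$\omega(P_{x,a}TP_{x,a'})
=\sum_{b\in B}\langle P_{x,a}Q_{y,b}\xi,\,TP_{x,a'}Q_{y,b}\xi\rangle,$$
and in each term one of the two vectors is zero by (\ref{eq_zero}).

(ii) Argue in the same way, with $x$ as in Definition \ref{d_im} (b) and
$S=\sum_a P_{x,a}SP_{x,a}$.
\end{proof}

As $\sum_a P_{x,a}=I$, part (i) gives
\begin{equation}\label{eq_cent}
\omega(P_{x,a}T)=\omega(P_{x,a}TP_{x,a})=\omega(TP_{x,a}),\qquad T\in\cl B'.
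\end{equation}

\begin{proposition}\label{p_rep}
There is a *-homomorphism $\pi:C^*(\cl G)\to\cl B'$, not necessarily unital, such
that
\begin{equation}\label{eq_main}
\omega(\pi(z)T)=\omega(T\pi(z)),\qquad z\in C^*(\cl G),\ T\in\cl B',
\end{equation}
and $\tau=\omega\circ\pi$ is a tracial state with $p=p^\tau$.
\end{proposition}

\begin{proof}
Let $E$ and $R_{y,b}$ be the projections onto $\overline{\cl B\xi}$ and
$\overline{\cl BQ_{y,b}\xi}$, respectively. These subspaces are invariant under
$\cl B$, so $E,R_{y,b}\in\cl B'$. For fixed $y$, the subspaces
$\overline{\cl BQ_{y,b}\xi}$ are mutually orthogonal by Lemma \ref{l_key} (ii).
Since $\xi=\sum_b Q_{y,b}\xi$, it follows that
$$\sum_{b\in B}R_{y,b}=E \quad\mbox{and}\quad R_{y,b}\xi=Q_{y,b}\xi.$$
Taking $T=I-E$ in (\ref{eq_cent}), we get
$\|(I-E)P_{x,a}\xi\|^2=\omega(P_{x,a}(I-E))=0$. Thus $P_{x,a}$, which commutes with
$\cl B$, leaves $\overline{\cl B\xi}$ invariant, and so commutes with $E$.
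If $\lambda(x,y,a,b)=0$, then $P_{x,a}$ annihilates $\cl BQ_{y,b}\xi$ by
(\ref{eq_zero}), that is, $P_{x,a}R_{y,b}=0$. Hence
$$\pi(p_{x,a})=P_{x,a}E,\qquad \pi(q_{y,b})=R_{y,b}$$
defines a *-homomorphism with $\pi(1)=E$. It satisfies
\begin{equation}\label{eq_vec}
\pi(p_{x,a})\xi=P_{x,a}\xi,\qquad \pi(q_{y,b})\xi=Q_{y,b}\xi,
\end{equation}
so $\tau=\omega\circ\pi$ is a state with $\tau(p_{x,a}q_{y,b})=p(a,b|x,y)$.

The elements $z$ for which (\ref{eq_main}) holds for all $T\in\cl B'$ form a closed
subalgebra, so it suffices to check (\ref{eq_main}) on the generators. By
(\ref{eq_vec}), it reduces to (\ref{eq_cent}) for $z=p_{x,a}$, and follows from
$Q_{y,b}T=TQ_{y,b}$ for $z=q_{y,b}$. Taking $T$ in the range of $\pi$ shows that
$\tau$ is tracial.
\end{proof}

We can now prove \cite[Theorem 5.1]{lmp}.

\begin{theorem}\label{th_qc}
For an imitation game $\cl G$ and a correlation $p$, the following are equivalent:
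\begin{itemize}
\item[(i)] $p\in\cl C_{\rm qc}(\cl G)$;
\item[(ii)] $C^*(\cl G)\neq\{0\}$, and $p=p^\tau$ for a tracial state $\tau$ on
$C^*(\cl G)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is contained in Proposition \ref{p_rep}.

(ii)$\Rightarrow$(i) We use the standard construction. On the GNS space of $\tau$,
with cyclic vector $\xi$, let $P_{x,a}$ be left multiplication by $p_{x,a}$ and
$Q_{y,b}$ right multiplication by $q_{y,b}$. As $\tau$ is tracial, the map
$z\mapsto z^*$ induces an anti-unitary that exchanges left and right multiplication,
so the $Q_{y,b}$ also form PVMs. They commute with the $P_{x,a}$, and
$\langle\xi,P_{x,a}Q_{y,b}\xi\rangle=\tau(p_{x,a}q_{y,b})$.
\end{proof}

A larger choice of $\cl B$ yields \cite[Theorem 5.3]{lmp}.

\begin{theorem}\label{th_q}
For an imitation game $\cl G$ and a correlation $p$, the following are equivalent:
\begin{itemize}
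\item[(i)] $p\in\cl C_{\rm qs}(\cl G)$;
\item[(ii)] $p\in\cl C_{\rm q}(\cl G)$;
\item[(iii)] $p\in\cl C_{\rm qm}(\cl G)$;
\item[(iv)] $C^*(\cl G)\neq\{0\}$, and $p=p^{\tau_0\circ\pi_0}$, where $\pi_0$ is a
unital *-homomorphism from $C^*(\cl G)$ to a finite dimensional C*-algebra $\cl F$
and $\tau_0$ is a tracial state on $\cl F$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iv) Apply Proposition \ref{p_rep} to a model on
$\cl H_A\otimes\cl H_B$, with $\cl B=I\otimes B(\cl H_B)$. Then
$\cl B'=B(\cl H_A)\otimes I$, so $\pi(z)=\sigma(z)\otimes I$ for a *-homomorphism
$\sigma$. Let $\rho$ be the density operator on $\cl H_A$ with
$\omega(T\otimes I)=\Tr(\rho T)$. Equation (\ref{eq_main}) says that
$\Tr(\rho\sigma(z)T)=\Tr(\sigma(z)\rho T)$ for all $T\in B(\cl H_A)$; that is,
$\rho$ commutes with $\sigma(z)$.

Let $\mu_n$ be the distinct non-zero eigenvalues of $\rho$. The eigenspace of
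$\mu_n$ has finite dimension $d_n$ and is invariant under $\sigma$. Writing
$\sigma_n$ for the restriction of $\sigma$ to it, we have
$$\tau=\sum_n \mu_nd_n\,(\tr_{d_n}\circ\,\sigma_n),\qquad \sum_n\mu_nd_n=1.$$
Since $\tau(1)=1$, every $\sigma_n$ is unital. By Lemma \ref{l_conv}, $p$ is a
convex combination of finitely many of the correlations
$p^{\tr_{d_n}\circ\,\sigma_n}$. Take $\pi_0$ to be the direct sum of the
corresponding $\sigma_n$, and $\tau_0$ the same convex combination of the traces
$\tr_{d_n}$.

(iv)$\Rightarrow$(iii) The algebra $\cl F$ is a direct sum of matrix algebras, and
$\tau_0$ is a convex combination of their normalised traces. It remains to note
that $\tr_d(PQ)=\langle\eta_d,(P\otimes Q^{\rm t})\eta_d\rangle$ for $P,Q\in M_d$,
and that the transpose of a PVM is a PVM.

(iii)$\Rightarrow$(ii)$\Rightarrow$(i) hold because
$\cl C_{\rm qm}\subseteq\cl C_{\rm q}\subseteq\cl C_{\rm qs}$.
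\end{proof}

The local case, \cite[Theorem 5.6]{lmp}, is immediate from the definitions.

\begin{theorem}\label{th_loc}
For an imitation game $\cl G$ and a correlation $p$, the following are equivalent:
\begin{itemize}
\item[(i)] $p\in\cl C_{\rm loc}(\cl G)$;
\item[(ii)] condition (iv) of Theorem \ref{th_q} holds with $\cl F$ abelian.
\end{itemize}
\end{theorem}

\begin{proof}
The characters of $C^*(\cl G)$ are the assignments
$p_{x,a}\mapsto\delta_{a,f(x)}$, $q_{y,b}\mapsto\delta_{b,g(y)}$ such that
$\lambda(x,y,f(x),g(y))=1$ for all $x$ and $y$. Thus (ii) says that $p$ is a convex
combination of perfect deterministic strategies. So does (i), since a convex
combination of correlations with positive weights is perfect exactly when all its
terms are.
\end{proof}

\begin{corollary}
An imitation game $\cl G$ has a perfect quantum commuting (resp.\ quantum spatial,
local) strategy precisely when $C^*(\cl G)$ has a tracial state (resp.\ a non-zero
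finite dimensional representation, a character).
\end{corollary}

\noindent{\bf Remark.}
On $\overline{\cl B\xi}$, the projections $R_{y,b}$ agree with the infima
$\Pi_{y,b}$ of \cite{lmp}, since both send $S\xi$ to $SQ_{y,b}\xi$ for $S\in\cl B$.
Defining them by their ranges is what makes the relations of $C^*(\cl G)$ visible
at once.

\section{Quantum approximate strategies}\label{s_qa}

Let $\cl A(X,A)$ be the universal unital C*-algebra generated by PVMs
$(e_{x,a})_{a\in A}$, $x\in X$, and define $\cl A(Y,B)$ likewise, with generators
$f_{y,b}$. For an imitation game $\cl G$, let $\kappa:\cl A(X,A)\to C^*(\cl G)$ be
the *-homomorphism with $\kappa(e_{x,a})=p_{x,a}$.

A tracial state $\nu$ on a unital C*-algebra $\cl A\subseteq B(\cl L)$ is
\emph{amenable} if it extends to a state $\phi$ on $B(\cl L)$ such that
$\phi(zT)=\phi(Tz)$ for all $z\in\cl A$ and $T\in B(\cl L)$. By
\cite[Theorem 6.2.7]{bo}, this holds if and only if there is a net of unital
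completely positive maps $\phi_n:\cl A\to M_{d_n}$ such that, for all $z,w\in\cl A$,
\begin{equation}\label{eq_amen}
\tr_{d_n}(\phi_n(z))\to\nu(z)\quad\mbox{and}\quad
\|\phi_n(zw)-\phi_n(z)\phi_n(w)\|_{2,\tr_{d_n}}\to 0.
\end{equation}
We also recall that, by Naimark's dilation theorem, the set $\cl C_{\rm q}$ does not
change if PVMs are replaced by \emph{POVMs}, that is, by finite families of positive
operators with sum $1$.

\begin{lemma}\label{l_onto}
The map $\kappa$ is surjective.
\end{lemma}

\begin{proof}
Fix $y$ and $b$. For each $b'\neq b$, choose $x$ as in Definition \ref{d_im} (b),
and let $r_{b'}$ be the sum of the $p_{x,a}$ over all $a$ with
$\lambda(x,y,a,b)=0$. Then $r_{b'}q_{y,b}=0$ and $(1-r_{b'})q_{y,b'}=0$. The element
$h=\sum_{b'\neq b}r_{b'}$ therefore satisfies $hq_{y,b}=0$ and $h\geq 1-q_{y,b}$.
Hence $q_{y,b}=(1-h)_+$, which lies in the range of $\kappa$.
\end{proof}

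\begin{theorem}\label{th_qa}
For an imitation game $\cl G$ and a correlation $p$, the following are equivalent:
\begin{itemize}
\item[(i)] $p\in\cl C_{\rm qa}(\cl G)$;
\item[(ii)] $p=p^\tau$ for a tracial state $\tau$ on $C^*(\cl G)$ such that
$\tau\circ\kappa$ is amenable.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Each element of $\cl C_{\rm q}$ has the form
$s(e_{x,a}\otimes f_{y,b})$ for a state $s$ on $\cl A(X,A)\otimes_{\min}\cl A(Y,B)$.
By weak* compactness, the same is true of $p$. Represent $\cl A(X,A)$ faithfully and
unitally on a Hilbert space $\cl L$, extend $s$ to a state on
$B(\cl L)\otimes_{\min}\cl A(Y,B)$, and let $\theta$ be the GNS representation of the
extension. Apply Proposition \ref{p_rep} with
$$P_{x,a}=\theta(e_{x,a}\otimes 1),\quad Q_{y,b}=\theta(1\otimes f_{y,b}),\quad
\cl B=\theta(1\otimes\cl A(Y,B)).$$
We obtain $\tau$ with $p=p^\tau$, and $\pi(\kappa(z))=\theta(z\otimes 1)E$ for
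$z\in\cl A(X,A)$. The state $\phi(T)=s(T\otimes 1)$ on $B(\cl L)$ thus extends
$\tau\circ\kappa$. Since $\theta(T\otimes 1)\in\cl B'$, equation (\ref{eq_main})
gives $\phi(zT)=\phi(Tz)$.

(ii)$\Rightarrow$(i) Fix $y$. By Lemma \ref{l_onto}, each $q_{y,b}$ has a positive
preimage $c_b$ under $\kappa$. After adding $(1-\sum_b c_b)_+\in\ker\kappa$ to one
of the $c_b$, we may assume that $c=\sum_b c_b\geq 1$. The elements
$g_{y,b}=c^{-1/2}c_bc^{-1/2}$ then form a POVM with $\kappa(g_{y,b})=q_{y,b}$.
Choose $\phi_n$ as in (\ref{eq_amen}) for $\nu=\tau\circ\kappa$. The correlations
$$\tr_{d_n}\big(\phi_n(e_{x,a})\phi_n(g_{y,b})\big)
=\big\langle\eta_{d_n},
\big(\phi_n(e_{x,a})\otimes\phi_n(g_{y,b})^{\rm t}\big)\eta_{d_n}\big\rangle$$
belong to $\cl C_{\rm q}$ and converge to
$\nu(e_{x,a}g_{y,b})=p^\tau(a,b|x,y)$.
\end{proof}

\end{document}
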